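# A short proof that randomized derivatives preserve the distribution of zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galligo, Najnudel and Vu proved, under a moment hypothesis, that $o(n/\log n)$ randomized derivatives do not change the limiting zero distribution of polynomials of degree $n$. We give a one-page proof that needs no moment hypothesis and covers their circular variant at the same time. In a separate supplement we reach the range $o(n)$, which they conjectured, for the ordinary randomized derivative.

## 1. The theorem

Fix $\beta>0$. A *weight* is a Gamma random variable of shape $b=\beta/2$. Its scale does not affect any zeros below, so we take it to have mean $1$.

Let $P$ be a polynomial with zeros $Z_1,\dots,Z_d$, listed with multiplicity, and let $\gamma_1,\dots,\gamma_d$ be independent weights. The *randomized derivative* of $P$ is the polynomial $PS$, where

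$$
S(z)=\sum_{k=1}^d\gamma_kK(z,Z_k),\qquad
K(z,w)=\frac1{z-w}\quad\text{or}\quad K(z,w)=\frac{z+w}{z-w}.
$$

The first kernel gives the *ordinary* model, in which $\deg PS=d-1$. The second gives the *circular* model, in which $\deg PS=d$.

For each $n$, start from a random polynomial $P_{n,0}$ of degree $n$. Let $P_{n,j+1}$ be the randomized derivative of $P_{n,j}$, formed with fresh weights independent of $P_{n,0}$ and of the earlier steps. Let $\mu_{n,j}$ be the empirical probability measure of the zeros of $P_{n,j}$. We perform $m=m(n)$ steps, with $1\le m<n$. Nothing is assumed about the dependence between different values of $n$.

**Theorem A.** *In either model, suppose that $\mu_{n,0}$ converges weakly to a probability measure $\mu$ on $\mathbb C$ almost surely, and that $m=o(n/\log n)$. Then $\mu_{n,m}\to\mu$ weakly almost surely.*

### Previous results

Theorem A is the main result of Galligo, Najnudel and Vu [7, Theorems 2 and 5], who prove it under the additional hypothesis

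$$
\sup_n\; n^{-B}\max_{0\le j<m}\mathbb E\min\{|z|:P_{n,j}(z)=0\}<\infty
\quad\text{for some }B\ge0. \tag{H}
$$

They dispense with (H) when $m=1$ [7, Theorems 1 and 4], and when the initial zeros are i.i.d. with a polynomially decaying tail [7, Theorems 3 and 6]. They conjecture that $m=o(n)$ suffices [7, Section 6]. I know of no proof of their theorem other than their own.

For bounded real zeros and $m=\lfloor\tau n\rfloor$, Galligo and Najnudel [6] show that the ordinary model has the same limit as usual differentiation. This limit generally differs from $\mu$, so $o(n)$ is the natural range.

For usual derivatives of polynomials with i.i.d. zeros, the first derivative was treated by Kabluchko [8] and, almost surely, by Angst, Malicet and Poly [2]. Angst, Nguyen and Poly [3] reached $o(n/\log n)$ derivatives for a large class of laws, and Zhu [9] reached $o(n)$ for all laws. Those results depend on the randomness of the initial zeros: their conclusion fails for $z^n-1$.

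### What is new

Section 2 is a complete, short proof of Theorem A without (H). It gives all six theorems of [7] at once. In particular, by the law of large numbers, it applies to i.i.d. zeros with an arbitrary law. Section 3 compares the two proofs.

Section 4, which is not needed for Theorem A, proves the conjecture of [7] for the ordinary model.

**Theorem B.** *In the ordinary model, Theorem A holds for every $m=o(n)$.*

I do not prove the $o(n)$ conjecture for the circular model.

## 2. Proof of Theorem A

Since all the measures have mass $1$, it is enough to show that no region *loses* many zeros. A region without zeros has none to lose. If it does contain a zero, the weight of that one zero prevents $S$ from being small.

Fix a smooth, compactly supported function $\varphi\ge0$, not identically zero, and a disc $D$ containing its support. Put

$$
N(P)=\sum_{k=1}^d\varphi(Z_k),
$$

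and write $\langle f\rangle$ for the average of $f$ over $D$ with respect to area. Constants $C\ge1$ depend only on $\beta$, $\varphi$ and $D$, and may change from line to line.

### Three elementary facts

Green's formula $\varphi(w)=\frac1{2\pi}\int\log|z-w|\,\Delta\varphi(z)\,d^2z$ gives, for nonzero polynomials $P$ and $Q$,

$$
N(P)-N(Q)\le\kappa\,\big\langle\,\big|\log|Q/P|\big|\,\big\rangle,
\qquad \kappa=\operatorname{area}(D)\,\|\Delta\varphi\|_\infty. \tag{1}
$$

Next, let $s=\frac12\min(1,b)$. The density of a weight $\gamma$ is at most $Cx^{2s-1}$, a nonincreasing function of $x>0$. Hence $\mathbb P(|\gamma+a|\le t)\le Ct^{2s}$ for all $a\in\mathbb C$ and $t>0$. Therefore

$$
\mathbb E\,\gamma^s\le C,\qquad \mathbb E\,|\gamma+a|^{-s}\le C\quad(a\in\mathbb C). \tag{2}
$$

Finally, for both kernels,

$$
\big\langle|K(\cdot,w)|^{s}\big\rangle\le C\quad(w\in\mathbb C),\qquad
\big\langle|K(\cdot,w)|^{-s}\big\rangle\le C\quad(w\in D). \tag{3}
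$$

Indeed, using $\frac{z+w}{z-w}=\frac{2z}{z-w}-1$ and $x^s\le1+x$, the two integrands are at most $C(1+|z-w|^{-1})$ and $C(1+|z+w|^{-1})$ respectively, and $\int_D|z\pm w|^{-1}d^2z\le\operatorname{area}(D)+2\pi$.

### One step

**Lemma 1.** *Let $c=s/\kappa$. For every deterministic polynomial $P$ of degree $d\ge1$,*

$$
\mathbb E\,e^{c(N(P)-N(PS))}\le Cd.
$$

*Proof.* If $P$ has no zero in $D$, then $N(P)=0\le N(PS)$ and there is nothing to prove. So suppose that $Z_1\in D$. By (1) and Jensen's inequality,

$$
e^{c(N(P)-N(PS))}\le\big\langle e^{s|\log|S||}\big\rangle\le\big\langle|S|^{s}+|S|^{-s}\big\rangle .
$$

The function $x\mapsto x^s$ is subadditive. Also, for almost every $z$ we can write $S(z)=K(z,Z_1)(\gamma_1+a)$ with $a$ independent of $\gamma_1$. So (2) gives

$$
\mathbb E|S(z)|^{s}\le C\sum_{k=1}^d|K(z,Z_k)|^{s},\qquad
\mathbb E|S(z)|^{-s}\le C\,|K(z,Z_1)|^{-s}.
$$

Average over $z\in D$ and apply (3). ∎

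### Conclusion

The bound in Lemma 1 does not depend on the positions of the zeros. Applying it conditionally at each of the $m$ steps gives

$$
\mathbb E\,e^{c(N(P_{n,0})-N(P_{n,m}))}\le(Cn)^m=e^{o(n)}.
$$

By Markov's inequality,

$$
\sum_n\mathbb P\big(N(P_{n,0})-N(P_{n,m})\ge\varepsilon n\big)<\infty
\qquad\text{for every }\varepsilon>0. \tag{4}
$$

Since $\deg P_{n,m}\le n$, the Borel–Cantelli lemma shows that almost surely

$$
\liminf_n\int\varphi\,d\mu_{n,m}\ \ge\ \liminf_n\frac{N(P_{n,m})}n\ \ge\ \lim_n\frac{N(P_{n,0})}n=\int\varphi\,d\mu .
$$

Apply this to a countable family of functions $\varphi$ such that, whenever a compact set $E$ lies in an open set $O$, some member satisfies $\mathbf 1_E\le\varphi\le\mathbf 1_O$. (Cutoff functions for finite unions of rational discs provide such a family.) Then almost surely $\liminf_n\mu_{n,m}(O)\ge\mu(O)$ for every open $O$. By the portmanteau theorem [4, Theorem 2.1], this is weak convergence. Theorem A is proved. ∎

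**Remark.** The proof uses only that the weights are positive, i.i.d., and satisfy (2) for some $s\in(0,1]$. It therefore also covers the weights of [7, Remark 2], which have a Hölder distribution function and a polynomially decaying tail.

## 3. Comparison with the original proof

Two ingredients are shared with [7]. One is Green's formula, used for this type of problem by Kabluchko [8]. The other is anti-concentration obtained from a single weight. Two changes remove the remaining work.

**Only losses are estimated.** The one-step estimate of [7] is two-sided, and it deteriorates when all zeros are far away. This is the reason for (H). Verifying (H) then takes a Gauss–Lucas type lemma for each model and a tail bound on the largest zero. The one-sided estimate is trivial in exactly that bad case. It therefore holds for every polynomial and can be iterated with no information about the intermediate zeros.

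**The estimate is exponentiated.** In [7], the integral of $\log_+|S|$ is bounded by truncating the weights, covering the level sets of $S$ by small discs, and summing over scales. The integral of $\log_-|S|$ needs a second truncation and an integration of tail probabilities, and the steps are combined by a union bound. Here one use of Jensen's inequality reduces everything to the two moments in (2), and the one-step bounds multiply. The kernel enters only through (3), so the circular model needs no second proof.

Both devices have precedents. Angst, Malicet and Poly [2] identify a limit through a one-sided inequality between probability measures, in the opposite direction to ours. Bounding a fractional moment by averaging over one random variable is familiar from the work of Aizenman and Molchanov [1].

## 4. Supplement: proof of Theorem B

From now on $K(z,w)=1/(z-w)$. The logarithm in Theorem A arises because each step bounds $S$ from below using only one of its terms. To remove it, we use a single term only at the first step. At later steps we use the mean $\mathbb E[PS]=P'$.

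Put $p=s/4$, with the convention $0^{-p}=\infty$.

**Lemma 2.** *There is $A=A(\beta)$ such that every finite sum $L=\sum_kc_k\gamma_k$, with complex coefficients and independent weights, satisfies*

$$
\text{(i)}\quad\mathbb E|L|^{-p}\le A\,\big(\max_k|c_k|\big)^{-p},
\qquad
\text{(ii)}\quad\mathbb E|L|^{-p}\le A\,|\mathbb EL|^{-p}.
$$

*Proof.* For (i), condition on all weights except one whose coefficient has largest modulus, and use (2) and $p\le s$.

For (ii), we may assume by scaling that $\mathbb EL=1$. Since $|L|\ge|\operatorname{Re}L|$, we may also assume that the $c_k$ are real. Let $\sigma^2=\operatorname{Var}L=\sum_kc_k^2/b$ and $X=L/\sigma$. Since $s\le b$, the characteristic function $\psi$ of $X$ satisfies

$$
|\psi(t)|=\prod_k\Big(1+\frac{c_k^2t^2}{b^2\sigma^2}\Big)^{-b/2}\le\Big(1+\frac{t^2}b\Big)^{-b/2}\le C|t|^{-s}.
$$

If $\xi$ is a standard normal variable and $\delta>0$, then, since $s<1$,

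$$
\mathbb P(|X|\le\delta)\le2\,\mathbb E\,e^{-X^2/(2\delta^2)}=2\,\mathbb E\,\psi(\xi/\delta)\le C\delta^s .
$$

As $2p<s$, it follows that $\mathbb E|X|^{-2p}\le C$. Now

$$
|L|^{-p}=\Big|1-\frac{L-1}L\Big|^p\le1+\Big|\frac{L-1}\sigma\Big|^p|X|^{-p},
$$

and $\mathbb E|(L-1)/\sigma|^{2p}\le1$. The Cauchy–Schwarz inequality gives (ii). ∎

The next lemma is deterministic. A high derivative of $P$ may vanish at a given point, but the derivatives of the polynomials $P/(z-Z_k)$ cannot all be small there.

**Lemma 3.** *Let $P$ have degree $n$ and zeros $Z_1,\dots,Z_n$, and put $H_k(z)=P(z)/(z-Z_k)$. Suppose that $P(z_0)\ne0$ and that at least $m\ge1$ zeros lie within distance $\rho$ of $z_0$. Then*

$$
\max_k\big|H_k^{(m-1)}(z_0)\big|\ \ge\ \frac{(m-1)!\,|P(z_0)|}{n^2\,(64\rho)^m}.
$$

*Proof.* By translation and scaling, assume $z_0=0$, $\rho=1$ and $P(0)=1$. Let $q_k$ be the coefficient of $z^{m-1}$ in $H_k$, and let $q=\max_k|q_k|$. We must show that $64^mn^2q\ge1$.

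Let $T$ be the sum of the terms of $P$ of degree less than $m$. Write $T(z)=\prod_{j=1}^{m-1}(1-u_jz)$, allowing $u_j=0$. Expanding $1/(z-Z_k)$ at the origin gives $q_k=-T(Z_k)/Z_k^m$.

Consider the rational function $z^{1-m}(TP'/P-T')$. It vanishes at infinity, and it is regular at $0$ because $P-T=O(z^m)$. Its poles are simple, and each index $k$ contributes the residue $T(Z_k)/Z_k^{m-1}=-q_kZ_k$ at $Z_k$. Its partial fraction expansion therefore gives

$$
\frac{P'(z)}{P(z)}-\frac{T'(z)}{T(z)}=\frac{z^{m-1}}{T(z)}\sum_{k=1}^n\frac{q_k}{1-z/Z_k}.
$$

For $1<r\le2$, the disc $|z|<r$ contains at least $m$ zeros of $P$ and at most $m-1$ zeros of $T$. So for all but finitely many such $r$, the argument principle yields

$$
1\le r\max_{|z|=r}\Big|\frac{P'}P-\frac{T'}T\Big|
\le2^mq\,\Bigg(\prod_{j=1}^{m-1}\frac1{\big|1-r|u_j|\big|}\Bigg)\Bigg(\sum_{k=1}^n\frac1{\big|1-r/|Z_k|\big|}\Bigg). \tag{5}
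$$

For every $u\ge0$ we have $\int_1^2|1-ru|^{-1/2}dr\le\sqrt{32}$, because the integrand is at most $\sqrt2$ if $u\le\frac14$ and at most $2|r-1/u|^{-1/2}$ otherwise.

Take logarithms in (5), integrate over $r\in[1,2]$, and use Jensen's inequality in the form $\int\log f\le2\log\int f^{1/2}$. Each of the $m-1$ factors in the product contributes at most $\log32$. By subadditivity of the square root, the sum contributes at most $\log(32n^2)$. Hence $1\le64^mn^2q$. ∎

**Proof of Theorem B.** Keep the notation of Section 2. It suffices to prove (4), since the argument after (4) does not use the size of $m$. Write $P_j=P_{n,j}$ and condition on $P_0$. All bounds below are uniform in $P_0$.

If $P_0$ has fewer than $m$ zeros in $D$, then $N(P_0)-N(P_m)\le m\|\varphi\|_\infty<\varepsilon n$ for large $n$. So assume that it has at least $m$ zeros in $D$, and let $\rho$ be the diameter of $D$. Put

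$$
F=\frac{P_m}{n^mP_0}=\prod_{j=1}^m\frac{S_j}n,\qquad S_j=\frac{P_j}{P_{j-1}}.
$$

*Lower bound for $F$.* Fix $z\in D$ with $P_0(z)\ne0$, and set

$$
M_j=P_j^{(m-j)}(z),\qquad1\le j\le m.
$$

Given the first $j$ steps, $P_{j+1}$ is linear in the fresh weights and has mean $P_j'$. Thus $M_{j+1}$ is a linear form in those weights with conditional mean $M_j$. Lemma 2(ii) gives

$$
\mathbb E|M_{j+1}|^{-p}\le A\,\mathbb E|M_j|^{-p}\qquad(1\le j<m).
$$

The first term is $M_1=\sum_k\gamma_kH_k^{(m-1)}(z)$, with the $H_k$ formed from $P_0$, so Lemma 2(i) and Lemma 3 bound $\mathbb E|M_1|^{-p}$. The last term is $M_m=P_m(z)$. Combining these bounds and averaging over $z$,

$$
\mathbb E\big\langle|F|^{-p}\big\rangle\le A^m\Big(\frac{n^2(64\rho n)^m}{(m-1)!}\Big)^p\le e^{o(n)}. \tag{6}
$$

The last step uses $(m-1)!\ge(m/e)^m/n$ and $m\log(n/m)=o(n)$.

*Upper bound for $F$.* Let $W$ be the sum of all the weights used in the $m$ steps. Since $\log_+x\le x$ and $\sup_w\langle|z-w|^{-1}\rangle\le C$,

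$$
\big\langle\log_+|F|\big\rangle\le\sum_{j=1}^m\frac{\langle|S_j|\rangle}n\le\frac{CW}n .
$$

*Conclusion.* Apply (1) to $P_0$ and $n^{-m}P_m$. The identity $|\log x|=2\log_+x-\log x$ and Jensen's inequality give

$$
N(P_0)-N(P_m)\le\frac{CW}n+\frac\kappa p\log\big\langle|F|^{-p}\big\rangle .
$$

We have $\mathbb EW\le nm=o(n^2)$ and $\operatorname{Var}W\le n^2/b$. By Chebyshev's inequality, the first term is at least $\varepsilon n/2$ with probability $O(n^{-2})$. By (6) and Markov's inequality, the second is at least $\varepsilon n/2$ with probability at most $e^{-p\varepsilon n/(2\kappa)+o(n)}$. Both bounds are summable, which proves (4). ∎

**Sources for this section.** The interpolation $P_j^{(m-j)}$ is used by Galligo and Najnudel [6] for real zeros, at real points where all terms are positive. Lemmas 2 and 3 take the place of that positivity. The bound on $\log_+|F|$ parallels [9, Lemma 2.1], and truncated Taylor expansions evaluated at the zeros also occur in [9]. The averaging over radii in Lemma 3 is a classical minimum-modulus argument. That lemma can be read as a lower bound for the gradient of an elementary symmetric polynomial, whose common zero set has been studied in algebraic complexity theory [5].
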